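\documentclass[oneside,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The trace-reinforced ants process without stochastic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the trace-reinforced ants process, ants walk one after the other from a nest to a source of food, and each adds one to the weight of every edge it has used. Kious, Mailler and Schapira proved that the ants select the shortest path on a tree-like graph with an edge from the nest to the food, and that they fail to do so on two parallel paths of lengths at least two, where the limiting weights are explicit. We give short, self-contained proofs of both theorems. They rely on one $L^2$-bounded martingale, which controls the logarithm of an edge-weight, and use neither couplings with urns nor the ODE method. The same argument gives the limits on their two other examples, the cone and the lozenge.
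\end{abstract}

\section{Introduction and main results}

{\bf Context:}
The ants process was introduced by Kious, Mailler and Schapira~\cite{KMS1} to model a colony that learns a route to its food by means of pheromones. In~\cite{KMS2}, they studied the version in which an ant reinforces every edge it has crossed. They computed the limiting weights on tree-like graphs where the nest is adjacent to the food, on two parallel paths, and on two small graphs. Only in the first case do the ants find the shortest path.

\medskip
{\bf Main contribution:}
We give simpler proofs of these results, with the same assumptions and conclusions. The only probabilistic limit theorem we use is the almost sure convergence of $L^2$-bounded martingales.

For tree-like graphs (Theorem~\ref{th:tree}), the proof in~\cite{KMS2} uses a comparison with an auxiliary electrical network, two couplings with generalised P\'olya urns, and the theorem that such urns converge and avoid their unstable equilibria. We replace these by one inequality between the growth rates of two edges.

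For two parallel paths (Theorem~\ref{th:paths}), the proof in~\cite{KMS2} shows that the weights form a stochastic approximation with a Lipschitz vector field, keeps them away from zero by time changes and urn couplings, and then applies Bena\"im's limit set theorem~\cite{Benaim} to an infinite sequence of nested boxes. We replace these steps by one induction along a path.

The gain comes from taking logarithms. The noise in the logarithm of a weight converges however small that weight may be, so that unstable equilibria on the boundary need no separate theory.

\medskip
{\bf Discussion:}
Our two preliminary lemmas adapt classical ideas. Martingales like that of Lemma~\ref{lem:log} are a basic tool for the vertex-reinforced random walk; see Tarr\`es~\cite{T04,T11}. Lemma~\ref{lem:barrier} is a logarithmic version of the usual last-crossing argument for one-dimensional urns; see Pemantle's survey~\cite{Pemantle}. Couzini\'e and Hirsch~\cite{CH} prove convergence of weakly reinforced urns by bounding upper and lower limits in terms of each other, as we do in Section~\ref{sec:paths}, and the boxes of~\cite{KMS2} exploit the same monotonicity. From~\cite{KMS2} we also keep the first-step computation of crossing probabilities and the observation that the function $g_p$ of Section~\ref{sec:paths} is a contraction, which we prove by counting terms. No result of these papers is assumed.

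The later works of Mailler and Varin~\cite{MV} and of Armfield and Mailler~\cite{AM} concern loop-erased reinforcement, and we know of no earlier proof of the results below other than that of~\cite{KMS2}. We do not address the conjecture made there about general graphs.

\subsection{Definition of the model and main results}

Let $\mathcal G=(V,E)$ be a finite connected graph, possibly with multiple edges, and let $N\neq F$ be two of its vertices. Every edge $e$ starts with weight $W_e(0)=1$. Given the past, the $(n+1)$-th ant walks from $N$ until it hits $F$, choosing at each step an incident edge $e$ with probability proportional to $W_e(n)$. If $\gamma(n+1)$ is the set of edges it crosses, then
\[W_e(n+1)=W_e(n)+\mathbf 1_{e\in\gamma(n+1)}.\]
The graph is \emph{tree-like} if deleting $F$ and its incident edges leaves a tree. The two main results are Theorems~1.3 and~1.5 of~\cite{KMS2} (we use the numbering of the arXiv version).

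\begin{theorem}\label{th:tree}
Let $\mathcal G$ be tree-like, with exactly one edge $a$ between $N$ and $F$. Almost surely, $W_a(n)/n\to1$, and $W_e(n)/n\to0$ for every edge $e\neq a$.
\end{theorem}

\begin{theorem}\label{th:paths}
Let $p,q\ge2$, and let $\mathcal G$ consist of two paths from $N$ to $F$ that share only their endpoints, with successive edges $a_1,\dots,a_p$ and $b_1,\dots,b_q$. The system
\begin{equation}\label{eq:system}
\alpha^p+\beta^q=1,\qquad \alpha^p(1-\alpha)=\beta^q(1-\beta)
\end{equation}
has exactly one solution in $(0,1)^2$. Almost surely, $W_{a_k}(n)/n\to\alpha^k$ for $1\le k\le p$, and $W_{b_\ell}(n)/n\to\beta^\ell$ for $1\le \ell\le q$.
\end{theorem}

These theorems are proved in Sections~\ref{sec:prelim}--\ref{sec:paths}. As a complement, Sections~\ref{sec:cone} and~\ref{sec:lozenge} recover Propositions~1.4 and~1.6 of~\cite{KMS2}. The \emph{cone} has vertices $N,A,F$, and its edges $1,2,3,4$ are $NF$, $NA$, $NA$, $AF$. The \emph{lozenge} has vertices $N,A,B,F$, and its edges $1,\dots,5$ are $NA$, $AF$, $AB$, $NB$, $BF$. We write $\mathbf W(n)=(W_e(n))_{e\in E}$.

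\begin{proposition}\label{prop:cone}
On the cone, $\mathbf W(n)/n\to(1,\frac13,\frac13,0)$ almost surely.
\end{proposition}

\begin{proposition}\label{prop:lozenge}
On the lozenge, $\mathbf W(n)/n\to(w^*,\frac12,\frac12,w^*,\frac12)$ almost surely, where $w^*$ is the only root in $(0,1)$ of $\varphi(x)=2x^3+4x^2-2x-\frac32$.
\end{proposition}

\noindent{\bf Notation:}
Let $(\mathcal F_n)_{n\ge0}$ be the natural filtration of the weights, and set
\[X_e(n)=\frac{W_e(n)}{n+1}\in(0,1],\qquad
P_e(n)=\mathbb P(e\in\gamma(n+1)\mid\mathcal F_n),\qquad
R_e(n)=\frac{P_e(n)}{X_e(n)}.\]
The weights $X_e(n)$ and $W_e(n)$ define the same random walk. We often omit the argument $n$, and all limits are taken as $n\to\infty$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The logarithm of an edge-weight}

\begin{lemma}\label{lem:log}
Almost surely, for every $e\in E$, we have $X_e(n+1)/X_e(n)\to1$ and
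\[\log X_e(n)=\sum_{m=0}^{n-1}\frac{R_e(m)-1}{m+1}+Z_e(n),\]
where $Z_e(n)$ converges to a finite limit.
\end{lemma}

\begin{proof}
Let $\xi_m=W_e(m+1)-W_e(m)\in\{0,1\}$ and $H(k)=\sum_{j=1}^{k-1}1/j$. Consider the martingale
\[M_n=\sum_{m=0}^{n-1}\frac{\xi_m-P_e(m)}{W_e(m)}=H(W_e(n))-\sum_{m=0}^{n-1}\frac{R_e(m)}{m+1}.\]
Since $W_e$ leaves each integer at most once,
$\mathbb E[M_n^2]\le\mathbb E\big[\sum_{m\geq0}\xi_m/W_e(m)^2\big]\le\sum_{j\ge1}j^{-2}$.
Hence $M_n$ converges almost surely. Now
\[Z_e(n)=M_n+\big[\log W_e(n)-H(W_e(n))\big]-\big[\log(n+1)-H(n+1)\big].\]
Both claims follow, because $W_e(n)$ either is eventually constant or tends to infinity, and $\log k-H(k)$ converges as $k\to\infty$.
\end{proof}

In the rest of the paper, we fix an outcome for which the conclusion of Lemma~\ref{lem:log} holds. Constants may depend on this outcome. The next lemma is not needed for Theorem~\ref{th:tree}.

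\begin{lemma}\label{lem:barrier}
Let $(Y,D)$ be either $(X_e,R_e-1)$ or $(X_e/X_f,R_e-R_f)$, where $e,f\in E$, and let $c,\varepsilon>0$.
\begin{itemize}
\item[{\rm(i)}] If $D(n)\ge\varepsilon$ for all large $n$ such that $Y(n)\le c$, then $\liminf Y\ge c$.
\item[{\rm(ii)}] If $D(n)\le-\varepsilon$ for all large $n$ such that $Y(n)\ge c$, then $\limsup Y\le c$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:log}, $Y(n+1)/Y(n)\to1$ and $\log Y(n)=\sum_{m<n}D(m)/(m+1)+Z(n)$, with $Z$ convergent. In case (i), we have $Y>c$ infinitely often, since otherwise this formula would give $Y\to\infty$. For large $n$ with $Y(n)\le c$, let $k-1$ be the last time before $n$ at which $Y>c$. Then $k\to\infty$ with $n$, and $D(m)\ge0$ for $k\le m<n$, so that
\[\log Y(n)\ge\log Y(k)+Z(n)-Z(k)=\log Y(k-1)+o(1)\ge\log c+o(1).\]
For (ii), apply the same argument to $(1/Y,-D)$ and $1/c$.
\end{proof}

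\subsection{Excursions from the nest}

Give the edges weights $x_e>0$, and stop the walk from $N$ when it hits a target set not containing $N$. For an edge $e$ at $N$, let $h_e$ be the probability that, having left through $e$, the walk hits the target before returning to $N$. Since the walk starts afresh at each return,
\begin{equation}\label{eq:exc}
\mathbb P(\text{the last departure from $N$ is through }e)=\frac{h_ex_e}{\sum_{f\ni N}h_fx_f}.
\end{equation}
If $e=e_1,\dots,e_k$ is a path from $N$ to the target whose inner vertices have degree two and lie outside the target, then the gambler's ruin formula gives
\begin{equation}\label{eq:ruin}
h_ex_e=\Big(\sum_{i=1}^k1/x_{e_i}\Big)^{-1}.
\end{equation}

\section{Proof of Theorem~\ref{th:tree}}\label{sec:tree}

Root the tree at $N$ and let $d=|E|$. Fix an edge $e=\{N,y\}$ other than $a$, and call its \emph{branch} the set of edges of $\mathcal G$ incident to $y$ or to a descendant of $y$. An ant can only enter this branch through $e$, so $X_f\le X_e$ for every $f$ in the branch. Every edge other than $a$ that an ant can cross lies in some branch, and every ant crosses at least one edge. It is therefore enough to prove that $X_e\to0$.

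Take $\{F\}$ as the target in~\eqref{eq:exc}, and let $C=\sum_{f\ni N}h_fX_f$. Adding $y$ to the target turns $h_e$ into $1$ and leaves the other $h_f$ unchanged. Thus
\[R_a=\frac1C\qquad\text{and}\qquad R_e=\frac1{C+(1-h_e)X_e}.\]
Both denominators are at most $d$. Moreover, $e$ is a heaviest edge at $y$, so a walk at $y$ steps straight back to $N$ with probability at least $1/d$. Hence $1-h_e\ge1/d$, and
\[R_a-R_e\ge X_e/d^3.\]
By Lemma~\ref{lem:log},
\[\log X_e(n)\le\log\frac{X_e(n)}{X_a(n)}\le O(1)-\frac1{d^3}\sum_{m=0}^{n-1}\frac{X_e(m)}{m+1}.\]
If the series on the right diverges, this gives $X_e\to0$. If it converges, then, as $W_e$ is non-decreasing,
\[X_e(n)=\frac{W_e(n)}{n+1}\le\sum_{m\ge n}\frac{W_e(m)}{(m+1)^2}=\sum_{m\ge n}\frac{X_e(m)}{m+1}\longrightarrow0.\]
In both cases $X_e\to0$, as required.\qed

\section{Two parallel paths: proof of Theorem~\ref{th:paths}}\label{sec:paths}

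The conductances of the two paths,
\[S_a=\Big(\sum_{k=1}^p1/X_{a_k}\Big)^{-1}\qquad\text{and}\qquad S_b=\Big(\sum_{\ell=1}^q1/X_{b_\ell}\Big)^{-1},\]
lie in $(0,\frac12]$, because $p,q\ge2$. Let $\alpha_-\le\alpha_+$ be the lower and upper limits of $1-S_b$, and $\beta_-\le\beta_+$ those of $1-S_a$. All four numbers belong to $[\frac12,1]$.

\begin{lemma}\label{lem:path}
For $1\le k\le p$, we have $\alpha_-^k\le\liminf X_{a_k}\le\limsup X_{a_k}\le\alpha_+^k$. The same holds on the other path, with $\beta_\pm$ in place of $\alpha_\pm$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:exc} and~\eqref{eq:ruin} to the target made of $F$ and the far endpoint of $a_k$. This gives $1/P_{a_k}=1+S_b\sum_{i=1}^k1/X_{a_i}$, that is,
\[\frac1{R_{a_k}}=S_b+KX_{a_k},\qquad\text{where }K=1+S_b\sum_{i=1}^{k-1}\frac1{X_{a_i}}.\]
Assume the claim for all $i<k$, which is no assumption when $k=1$. Since $1+(1-x)\sum_{i=1}^{k-1}x^{-i}=x^{1-k}$, we get
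\[\alpha_+^{1-k}\le\liminf K\le\limsup K\le\alpha_-^{1-k}.\]
Therefore, for fixed $c>0$,
\begin{align*}
1/R_{a_k}&\le1+\alpha_-^{1-k}(c-\alpha_-^k)+o(1)&&\text{at times when }X_{a_k}\le c,\\
1/R_{a_k}&\ge1+\alpha_+^{1-k}(c-\alpha_+^k)+o(1)&&\text{at times when }X_{a_k}\ge c.
\end{align*}
So Lemma~\ref{lem:barrier}(i) applies to $X_{a_k}$ for every $c<\alpha_-^k$, and Lemma~\ref{lem:barrier}(ii) for every $c>\alpha_+^k$. This completes the induction.
\end{proof}

For $x\in(0,1]$, let $g_p(x)=(\sum_{i=1}^px^{-i})^{-1}$. Then
\begin{equation}\label{eq:contr}
0<g_p'(x)=\frac{\sum_{k=1}^pk\,x^{-(k+1)}}{\sum_{i,j=1}^px^{-(i+j)}}<1.
\end{equation}
Indeed, the numerator consists of those terms of the denominator with $i+j\le p+1$, and it misses the term $i=j=p$ since $p\ge2$. The same holds for $g_q$.

Inserting Lemma~\ref{lem:path} into the definitions of $S_a$ and $S_b$ gives
\begin{equation}\label{eq:squeeze}
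g_p(\alpha_-)\le1-\beta_+\le1-\beta_-\le g_p(\alpha_+),\qquad
g_q(\beta_-)\le1-\alpha_+\le1-\alpha_-\le g_q(\beta_+).
\end{equation}
If $\alpha_-<\alpha_+$, then~\eqref{eq:contr} and~\eqref{eq:squeeze} yield $\alpha_+-\alpha_-\le\beta_+-\beta_-<\alpha_+-\alpha_-$, which is absurd. Hence $\alpha_-=\alpha_+=:\alpha$, and then $\beta_-=\beta_+=:\beta$. By Lemma~\ref{lem:path}, $X_{a_k}\to\alpha^k$ and $X_{b_\ell}\to\beta^\ell$.

It remains to identify $(\alpha,\beta)$. By~\eqref{eq:squeeze},
\begin{equation}\label{eq:fixed}
1-\beta=g_p(\alpha)\qquad\text{and}\qquad1-\alpha=g_q(\beta),
\end{equation}
and in particular $(\alpha,\beta)\in(0,1)^2$. There is no other solution $(\alpha',\beta')$ of~\eqref{eq:fixed} in this square: it would have $\alpha'\neq\alpha$, and~\eqref{eq:contr} would give $|\alpha-\alpha'|\le|\beta-\beta'|<|\alpha-\alpha'|$. Finally, $g_p(x)=x^p(1-x)/(1-x^p)$ for $x<1$, so on $(0,1)^2$ both~\eqref{eq:fixed} and~\eqref{eq:system} rearrange to
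\[\alpha^p=\frac{1-\beta}{2-\alpha-\beta},\qquad\beta^q=\frac{1-\alpha}{2-\alpha-\beta}.\]
Thus $(\alpha,\beta)$ is the unique solution of~\eqref{eq:system} in $(0,1)^2$.\qed

\section{The cone: proof of Proposition~\ref{prop:cone}}\label{sec:cone}

Let $\pi=X_1+X_2+X_3$ and $\sigma=X_2+X_3+X_4$ be the total weights at $N$ and $A$. Each ant crosses exactly one of edges $1$ and $4$, and cannot cross $4$ without crossing $2$ or $3$. So $X_1+X_4=1+\frac1{n+1}$ and $X_4\le X_2+X_3$. Conditioning on the first two steps gives $\pi P_2=X_2+X_3(X_2+X_3P_2)/\sigma$. Together with~\eqref{eq:exc} and symmetry, this yields
\[\frac1{R_1}=X_1+X_4-\frac{X_4^2}\sigma,\qquad
R_2=\frac{\sigma+X_3}{\pi\sigma-X_3^2},\qquad
R_3=\frac{\sigma+X_2}{\pi\sigma-X_2^2}.\]
Each of the following steps uses Lemma~\ref{lem:barrier}.

\medskip
{\bf (1)} Let $0<c<1$. When $X_1\le c$, we have $1/R_1\le1-(1-c)^2/3+o(1)$. Hence $X_1\to1$ and $X_4\to0$.

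\medskip
{\bf (2)} Let $0<c<1$. When $X_2/X_3\le c$, we have $\sigma\le4X_3$, and so $R_2-R_3\ge(X_3-X_2)/(\pi\sigma)\ge(1-c)/12$. Hence $\liminf X_2/X_3\ge1$, and $X_2/X_3\to1$ by symmetry.

\medskip
{\bf (3)} Now $\liminf X_3/\sigma\ge\frac14$ and $\pi=1+2X_2+o(1)$. When $X_2\le\frac1{10}$, we thus have $R_2\ge(1+X_3/\sigma)/\pi\ge\frac{25}{24}+o(1)$, so $\liminf X_2\ge\frac1{10}$. It follows that $R_2=3/(2+3X_2)+o(1)$. Lemma~\ref{lem:barrier}, applied with $c$ on either side of $\frac13$, gives $X_2\to\frac13$, and then $X_3\to\frac13$.\qed

\section{The lozenge: proof of Proposition~\ref{prop:lozenge}}\label{sec:lozenge}

Let $\pi=X_1+X_4$, $\sigma=X_1+X_2+X_3$ and $\tau=X_3+X_4+X_5$ be the total weights at $N$, $A$ and $B$, and let $\Delta=\sigma\tau-X_3^2$. Here $X_2+X_5=1+\frac1{n+1}$. For an edge $e$, the probabilities $u_N=P_e$, $u_A$ and $u_B$ of crossing $e$ when starting from $N$, $A$ and $B$ solve the system obtained from
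\[\pi u_N=X_1u_A+X_4u_B,\qquad\sigma u_A=X_1u_N+X_2u_F+X_3u_B,\qquad\tau u_B=X_3u_A+X_4u_N+X_5u_F\]
by replacing each term $X_eu_v$ by $X_e$ and then setting $u_F=0$. Solving it for each $e$ gives
\begin{gather*}
R_1=\frac{\Delta+X_3X_4}{\pi\Delta-X_4^2\sigma},\qquad
R_4=\frac{\Delta+X_1X_3}{\pi\Delta-X_1^2\tau},\qquad
\frac1{R_3}=X_3+\frac{\tau X_1X_2+\sigma X_4X_5}{\tau X_1+\sigma X_4},\\
R_2-R_5=\frac{X_1\tau+X_3X_4}{\Gamma}-\frac{X_4\sigma+X_1X_3}{\Gamma}=\frac{X_1X_5-X_2X_4}{\Gamma},
\end{gather*}
where $\Gamma=\pi\Delta-X_1^2\tau-X_4^2\sigma-2X_1X_3X_4\le18$, and all denominators are positive. Again, each step uses Lemma~\ref{lem:barrier}.

\medskip
{\bf (1)} Since $\Delta\le3\sigma$, we have $1/R_1\le X_1+X_4-X_4^2/3\le X_1+\frac23$. Hence $\liminf X_1\ge\frac13$, and likewise for $X_4$. In particular, $\rho:=\limsup X_1/X_4$ is finite.

\medskip
{\bf (2)} Let $c>\rho$. When $X_2/X_5\ge c$, we have $X_2\ge c/(1+c)$ and
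\[X_2X_4-X_1X_5\ge X_2X_4\big(1-\rho/c+o(1)\big),\]
so that $R_5-R_2$ eventually exceeds a positive constant at these times. Hence $\limsup X_2/X_5\le\rho$.

\medskip
{\bf (3)} Suppose that $\rho>1$, and choose $c\in(\sqrt\rho,\rho)$. At large times when $X_1/X_4\ge c$, Step~(2) gives $X_2/X_5\le c^2\le X_1^2/X_4^2$, and therefore
\[X_1^2\tau-X_4^2\sigma=X_1X_4(X_1-X_4)+X_3(X_1^2-X_4^2)+(X_1^2X_5-X_4^2X_2)\ge(c-1)X_4^3.\]
At these times the numerator of $R_4$ exceeds that of $R_1$, which exceeds $\Delta$. Both denominators are at most $\pi\Delta$, so
\[R_4-R_1\ge\frac{\Delta\,(X_1^2\tau-X_4^2\sigma)}{(\pi\Delta)^2}\ge\frac{(c-1)X_4^3}{36}.\]
By Step~(1) and Lemma~\ref{lem:barrier}, this forces $\rho\le c$, a contradiction. Thus $\limsup X_2/X_5\le\rho\le1$. By symmetry, $X_1/X_4\to1$ and $X_2/X_5\to1$, so $X_2$ and $X_5$ tend to $\frac12$.

\medskip
{\bf (4)} We now have $1/R_3=X_3+\frac12+o(1)$, whence $X_3\to\frac12$. Substituting in $R_1$, and using Step~(1),
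\[R_1-1=-\frac{\varphi(X_1)}{2X_1^3+6X_1^2+3X_1}+o(1).\]
The function $\varphi$ is convex on $[0,1]$, with $\varphi(0)<0<\varphi(1)$. It thus has a single root $w^*$ there, and is negative before it and positive after it. Lemma~\ref{lem:barrier}, applied with $c$ on either side of $w^*$, gives $X_1\to w^*$, and then $X_4\to w^*$.\qed

\end{document}
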